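# The Power Sums of the Number of Partitions into Distinct Terms of a Linear Recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $U$ be a linear recurrence of positive integers whose characteristic polynomial is irreducible, has a dominant root $\beta$, and has no root on the unit circle. Let $r_U(n)$ be the number of partitions of $n$ into distinct terms of $U$. For every integer $p\ge2$ we prove that
$$\sum_{n<N}r_U(n)^p\sim\Phi_p(\log_\beta N)\,N^{\log_\beta\lambda_p},\qquad \lambda_p=\max(\rho_p,\,2^p\beta^{1-p}),$$
where $\Phi_p$ is continuous, positive and periodic, and $\rho_p$ is the Perron–Frobenius eigenvalue of an explicit automaton. We do not assume that $\beta$ is a Pisot number, and the two terms of the maximum can exchange roles as $p$ grows. For a class of recurrences with $\beta<\sqrt2$ we also obtain an asymptotic formula for $r_U(n)$ itself.

## 1 Introduction

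Let $U=(u_k)_{k\ge0}$ be a sequence of positive integers. Let $r_U(n)$ be the number of finite sets of indices $I$ such that $\sum_{k\in I}u_k=n$, and put
$$S_U^{(p)}(N):=\sum_{n=0}^{N-1}r_U(n)^p .$$
For the Fibonacci numbers, the order of growth of this sum was found by Chow and Slattery [4] for $p=1$, by Chow and Jones [3] for $p=2$, and by Sanna [10] for every positive integer $p$. Sanna used finite automata, and observed that his method also suits other recurrences, for instance the Lucas numbers. For $p=1$, asymptotic formulas with a periodic factor are due to Kempton [8] in the Fibonacci case, and to Zhou [13] and Coons, Kristensen, and Laursen [5] for more general sequences.

The automata rest on the fact that the golden ratio is a Pisot number. If the dominant root $\beta$ has another conjugate outside the unit circle, then two sums of terms of $U$ can agree although the corresponding sums of powers of $\beta$ are far apart in $\mathbb Z[\beta]$. As far as we know, no power sum with $p\ge 2$ has been determined for such a $\beta<2$.

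We call $U$ *admissible* if it satisfies a linear recurrence whose characteristic polynomial $P\in\mathbb Z[X]$ is monic and irreducible of degree $d\ge2$, has a root $\beta>1$ exceeding the modulus of every other root, and has no root of modulus $1$. The last condition is automatic unless $P$ is reciprocal. Put
$$R_n(t):=\#\Big\{\omega\in\{0,1\}^n:\sum_{k<n}\omega_k\beta^k=t\Big\},\qquad A_n:=\sum_tR_n(t)^p,\qquad \rho_p:=\lim_{n\to\infty}A_n^{1/n}.$$
The number $\rho_p$ is an effectively computable algebraic integer (Section 2.2). Our main result is the following.

**Theorem 1.1.** *Let $U$ be admissible, let $p\ge2$ be an integer, and put $\lambda_p:=\max(\rho_p,2^p\beta^{1-p})$. Then there is a continuous, positive, $1$-periodic function $\Phi_p$ such that*
$$S_U^{(p)}(N)\sim\Phi_p(\log_\beta N)\,N^{\log_\beta\lambda_p}\qquad(N\to\infty).$$

The term $\rho_p$ measures the coincidences forced by the recurrence. The term $2^p\beta^{1-p}$ corresponds to subset sums that are spread evenly. The two are never equal.

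If $\beta$ is a Pisot number, then $\lambda_p=\rho_p$ for all $p$, and we recover Sanna's theorem. If $\beta<2$ and $|P(0)|\ge2$, then $\rho_p=2$, so $\lambda_p=2^p\beta^{1-p}$ for all $p$. In general $(2^p/\rho_p)^{1/(p-1)}$ is nonincreasing in $p$, so the maximum changes sides at most once. Such a change does occur.

**Example.** Let $P=X^5-X^4-X^3-X^2+X-1$. Then $\beta\approx1.7924$, and the other roots have moduli about $1.106$ and $0.675$. The Mahler measure of $P$ is $M\approx2.19$. By Landau's inequality, the Gram–Schmidt vectors of $P,XP,X^2P,\dots$ have length at least $M$. Hence, for $p=2$,
$$A_n\le2^n\sum_{P\mid D,\ \deg D<n}2^{-\|D\|_2^2}\le\Big(2\sum_{k\in\mathbb Z}2^{-k^2M^2}\Big)^n,$$
so that $\rho_2<2.15<4/\beta$. On the other hand, $\beta^5+\beta=\beta^4+\beta^3+\beta^2+1$ gives $\rho_p\ge2^{p/6}$. Thus $\lambda_2=4/\beta$, while $\lambda_p=\rho_p$ for all $p\ge100$.

The Fibonacci partition function is erratic: it equals $1$ infinitely often, and it is about $\sqrt n$ infinitely often. Our second result shows that other recurrences behave quite differently.

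**Theorem 1.2.** *Let $U$ be admissible with $\beta<\sqrt2$. Suppose that $\beta^2$ is not a root of a nonzero polynomial with coefficients in $\{-1,0,1\}$, and that $\theta u_k\to0$ modulo $1$ only for integers $\theta$. Then there is a continuous, positive, $1$-periodic function $\Psi$ such that*
$$r_U(n)\sim\Psi(\log_\beta n)\,n^{\log_\beta2-1}\qquad(n\to\infty).$$

The two suppositions hold if $|P(0)|\ge2$, the degree $d$ is prime, and no prime divides all large terms of $U$ (Remark 5.1). An example is $u_{k+5}=u_{k+1}+2u_k$ with initial terms $3,4,5,6,7$.

The closest earlier work concerns the Bernoulli convolution, the continuous counterpart of $r_U$. Shmerkin [11, 12] found the exponential growth rate of its moment sums for algebraic parameters. Cheng, Fang, Ma, and Zhang [2] recently determined when it has a density in $L^q$. Their preprint is an input to Theorem 1.2 and to the case $\rho_p<2^p\beta^{1-p}$ of Theorem 1.1. There the new difficulty is the passage to single integers, which brings in major arcs that have no continuous analogue.

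In the case $\rho_p>2^p\beta^{1-p}$ the moment sums of the Bernoulli convolution grow exponentially, and we must remove the subexponential error from Shmerkin's theorem. We use no result of [2] in this case. However, Lemma 3.6 and Proposition 3.7 follow a strategy outlined in [2, Section 1.5] for Fourier coefficients: locate the times at which sparse orbits branch, then add randomly shifted copies. We apply it to coincidences of sums instead, and this requires Lemmas 3.3–3.5. The use of the Subspace Theorem for lacunary series goes back to Corvaja and Zannier [6]. Polynomials with roots on the unit circle, such as those of Salem numbers, are not covered here.

### Notation

The symbols $O$, $\ll$, $\asymp$, $\sim$ have their usual meanings. Implied constants, and the letter $C$, may depend on $U$ and $p$. We write $e(y):=e^{2\pi iy}$ and $q':=q/(q-1)$. For real $y$, we let $\|y\|$ be the distance to the nearest integer. Intervals of indices are sets of integers. We let $r_n(m)$ be the number of partitions of $m$ that use only $u_0,\dots,u_{n-1}$.

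## 2 Preliminaries

From now on $U$ is admissible.

### 2.1 Conjugates

Choose $\delta,\vartheta\in(0,1)$ such that every root other than $\beta$ has modulus at most $\beta^{1-\delta}$, and no root has modulus in $[\vartheta,1/\vartheta]$. For some positive $c\in\mathbb Q(\beta)$ we have
$$u_k=\operatorname{Tr}(c\beta^k)=c\beta^k+O(\beta^{(1-\delta)k}).\tag{2.1}$$

Let $V:=\mathbb Q(\beta)\otimes\mathbb R$. Its coordinates $z_\sigma$ are indexed by the embeddings $\sigma$ of $\mathbb Q(\beta)$, and we use the norm $|z|:=\max_\sigma|z_\sigma|$. An embedding is *expanding* if $|\sigma\beta|>1$, and *contracting* otherwise. The identity gives the *dominant* coordinate. Write $z=z^u+z^s$ for the splitting into expanding and contracting coordinates. The same notation applies to $V^{p-1}$. Put $B_0:=\max_\sigma\big||\sigma\beta|-1\big|^{-1}$.

**Lemma 2.1.** *(a) Suppose that $|z_{k+1}-\beta z_k|\le1$ for $0\le k<n$, and that $|z_0|,|z_n|\le B$ with $B\ge B_0$. Then $|z_k|\le B$ for $0\le k\le n$.*

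*(b) Let $\mathcal E\subset\mathbb Q(\beta)$ be finite. Every number has $O_{\mathcal E}(1)$ representations $\beta^mt_1+t_2$ in which $t_1$ has the form $\sum_{k<n}e_k\beta^k$ and $t_2$ has the form $\sum_{k<m}e_k\beta^k$, with $e_k\in\mathcal E$.*

*Proof.* For (a), use forward induction on the contracting coordinates and backward induction on the expanding ones. For (b), two representations give $t_1-t_1'=\beta^{-m}(t_2'-t_2)$. This element lies in a fixed lattice, and all its coordinates are bounded. ∎

### 2.2 The automaton of coincidences

A letter $(\omega^1,\dots,\omega^p)\in\{0,1\}^p$ has *difference* $D:=(\omega^1-\omega^p,\dots,\omega^{p-1}-\omega^p)$. It acts on $\mathbb Z[\beta]^{p-1}$ by $s\mapsto\beta s+D$. Let $\mathcal A_p$ consist of the states and transitions that lie on a closed walk through $0$. Graphs of this kind are standard; see, for instance, [1].

By Lemma 2.1(a), the states have norm at most $B_0$. So $\mathcal A_p$ is finite and computable. It is strongly connected and has two loops at $0$, and $A_n$ counts its closed walks of length $n$ at $0$. By the Perron–Frobenius theorem, $A_n/\rho_p^n$ tends to a positive limit. Since $A_nA_m\le A_{n+m}$, we also have $A_n\le\rho_p^n$.

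The conjugates of $\rho_p$ are eigenvalues of the transition matrix, so none of them is larger in modulus. The number $2^p\beta^{1-p}$ does have a larger conjugate. Therefore
$$\rho_p\neq2^p\beta^{1-p}.$$
If $\beta$ is a Pisot number, then $R_n$ is supported on $O(\beta^n)$ points, and Hölder's inequality gives $\rho_p>2^p\beta^{1-p}$.

The *Parry chain* is the stationary Markov chain on $\mathcal A_p$ under which walks with the same length and the same endpoints are equally likely. It is exponentially mixing. Started at $0$, it is the limit in law of a long random closed walk at $0$.

### 2.3 Moments of self-similar measures

For a finite positive measure $\mu$ on $\mathbb R$, put
$$[\mu]_{q,h}:=\Big(\sum_{i\in\mathbb Z}\mu\big([ih,(i+1)h)\big)^q\Big)^{1/q}.$$
This changes by a bounded factor if mass is moved by $O(h)$, or if $h$ is changed by a bounded factor. If $h\le h'$ and $\mu'$ is supported on an interval of length $O(h')$, then
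$$[\mu*\mu']_{q,h}\ll[\mu]_{q,h'}[\mu']_{q,h}.\tag{2.2}$$
To see this, cut $\mu$ into pieces of length $h'$ and apply Minkowski's inequality to each piece. For a discrete measure, $\|\mu\|_q$ is the $\ell^q$ norm of its masses.

The next result is Shmerkin's formula for the $L^q$ dimension [12, Corollary 4.5], which rests on [11].

**Theorem 2.2.** *Let $\alpha>1$ be algebraic, and let $X_0,X_1,\dots$ be i.i.d. random variables taking finitely many real algebraic values. If $\mu_m$ is the law of $\sum_{i<m}X_i\alpha^i$, then for $q>1$*
$$[\mu_m]_{q,1}=e^{o(m)}\max\big(\alpha^{-m/q'},\|\mu_m\|_q\big).$$

Now let the $\omega_i\in\{0,1\}$ be independent with $\mathbb P(\omega_i=1)=v$. Let $\nu_{\alpha,v}$ be the law of $\sum_{i\ge1}\omega_i\alpha^{-i}$, and put
$$h_q(v):=-\lim_{n\to\infty}\frac{q'}{n}\log\Big\|\text{law of }\sum_{i<n}\omega_i\alpha^i\Big\|_q .$$

**Theorem 2.3** ([2, Theorem B and Section 2]). *Let $\alpha\in(1,2)$ be algebraic and not a Salem number. For $1<q<\infty$ and $0<v<1$, the function $h_q(v)$ is jointly continuous, and $\nu_{\alpha,v}$ has a density in $L^q$ if and only if $h_q(v)>\log\alpha$.*

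### 2.4 Sparse sums of powers

We need the following consequence of the Subspace Theorem, due to Evertse [7, Theorem 2].

**Theorem 2.4.** *Let $S$ be a finite set of places of a number field that contains the infinite places. Let $v_0\in S$, $m\ge1$, and $\varepsilon>0$. For all $S$-integers $x_1,\dots,x_m$ with no vanishing nonempty subsum,*
$$|x_1+\dots+x_m|_{v_0}\gg_{S,m,\varepsilon}\max_i|x_i|_{v_0}\,\Big(\prod_i\prod_{v\in S}|x_i|_v\Big)^{-1}\Big(\prod_{v\in S}\max_i|x_i|_v\Big)^{-\varepsilon}.$$

Fix a finite Galois-stable set $\mathcal E\ni0$ in the splitting field of $P$. A *term* of *position* $a\ge0$ and *length* $\ell$ is a nonzero number $x=\alpha^{-a}\sum_{k<\ell}e_k\alpha^{-k}$, where $P(\alpha)=0$ and $e_k\in\mathcal E$. In the next two lemmas, $|\cdot|$ is the complex modulus.

**Lemma 2.5.** *There is $C=C(\mathcal E)$ such that every term satisfies $e^{-C\ell}\le|x\alpha^a|\le e^{C\ell}$, and such that the following holds. Fix $m$ and $M$, and let $\ell$ be large. If $x_1,\dots,x_m$ are terms of length $\ell$ and position at most $M\ell$, with no vanishing nonempty subsum, then*
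$$|x_1+\dots+x_m|\ge e^{-Cm\ell}\max_i|x_i|.$$

*Proof.* Choose $S$ so that the roots of $P$ are $S$-units and $\mathcal E$ consists of $S$-integers. Then $|x\alpha^a|_v\le e^{O(\ell)}$ for all $v\in S$, and the product formula gives the first claim. Moreover, $\prod_{v\in S}|x_i|_v\le e^{O(\ell)}$ and $\prod_{v\in S}\max_i|x_i|_v\le e^{O((M+1)\ell)}$. Apply Theorem 2.4 with $\varepsilon=1/(M+1)$. ∎

**Lemma 2.6.** *There is $\delta_0=\delta_0(\mathcal E)>0$ with the following property. Fix an integer $M\ge1/\delta_0$, and let $T$ be a large multiple of $M$. Let $x=\sum_{k<T}e_k\beta^{-k}$, where $e_k\in\mathcal E\cap\mathbb Q(\beta)$, and suppose that the $k$ with $e_k\ne0$ are covered by at most $\delta_0M$ intervals of length $T/M$. If $|\sigma x|\ll|\sigma\beta|^{-T}$ for one expanding $\sigma$, then $|\sigma'x|\ll\vartheta^{T/2}$ for every expanding $\sigma'$.*

*Proof.* Write $\sigma x$ as a sum of at most $\delta_0M$ terms of length $T/M$, and delete vanishing subsums until none is left. By Lemma 2.5, the position $a$ of a remaining term satisfies $|\sigma\beta|^{-a}\ll e^{2C\delta_0T}|\sigma\beta|^{-T}$. For small $\delta_0$ this gives $a\ge T/2$. So $x$ equals a sum of some of the $e_k\beta^{-k}$ with $k\ge T/2$, and we apply $\sigma'$. ∎

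### 2.5 A reduction

Theorem 1.1 follows once we find a continuous positive function $H$ on $(0,\infty)$ such that
$$\lim_{n\to\infty}\lambda_p^{-n}\sum_{m<yc\beta^n}r_n(m)^p=H(y)\qquad(y>0).\tag{2.3}$$
Indeed, the convergence is locally uniform by monotonicity. For $y\le y_0:=\inf_ku_k/(c\beta^k)$, the sum equals $S_U^{(p)}(\lceil yc\beta^n\rceil)$. Hence $H(y/\beta)=H(y)/\lambda_p$ in this range. We may therefore define $\Phi_p$ by $H(y)=\Phi_p(\log_\beta (cy))\,(cy)^{\log_\beta\lambda_p}$ for $y\le y_0$.

## 3 Proof of Theorem 1.1 when $\rho_p>2^p\beta^{1-p}$

Write $\rho:=\rho_p$ and $\Sigma_n:=\sum_mr_n(m)^p$. Then $\Sigma_n$ counts the words of length $n$ over $\{0,1\}^p$ whose differences $D_{n-1},\dots,D_0$ satisfy $\sum_kD_ku_k=0$. We call these words *solutions*, and we put $s_i:=\sum_{k\ge i}D_k\beta^{k-i}$.

**Proposition 3.1.** *We have $\Sigma_n\ll\rho^n$.*

Let us first deduce (2.3). Cut a solution at the least $j$ such that $s_j=0$. This gives $\Sigma_n=\sum_jA_{n-j}E_j$, where $E_j$ counts the solutions of length $j$ with $s_i\ne0$ for all $i<j$. By Proposition 3.1, the series $\sum_jE_j\rho^{-j}$ converges. Hence $\Sigma_n/\rho^n$ has a positive limit, and the index $j$ of a random solution is bounded in probability.

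It follows that the common sum of a random solution, divided by $c\beta^n$, converges in law to $Y:=\sum_{i\ge0}\omega_i\beta^{-i-1}$. Here the $\omega_i$ are the digits $\omega^p$ read by the Parry chain started at $0$. The chain takes a loop at $0$ infinitely often. Given the rest of the walk, the digits on these loops are independent and fair. So $Y$ has no atoms, and $\mathbb P(Y<y)>0$ for all $y>0$. This proves (2.3).

It remains to prove Proposition 3.1. If $\beta>2$, then $r_U$ is bounded and $\Sigma_n\ll2^n\le\rho^n$. If $\beta$ is a Pisot number, then $\operatorname{Tr}(cs_0)=0$ forces $s_0$ to be bounded, and Hölder's inequality gives $\Sigma_n\ll A_n$. So we assume that $\beta<2$ and that $\beta$ is not a Pisot number. Then $\rho>2$, so $R_n(t)>1$ for some $n$ and $t$. In particular, $\beta$ is a unit.

### 3.1 A biased character

Put $\pi_n:=R_n^p/A_n$. For a character $\chi$ of $V/\mathbb Z[\beta]$, put $Y_k(t):=\chi\big((\beta^{k-n}t)^u\big)$.

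**Lemma 3.2.** *There are a nontrivial character $\chi$ and a number $b\neq0$ such that, for all $n$ and all complex $c_k$ with $|c_k|\le4$,*
$$\sum_t\pi_n(t)\Big|\sum_{k<n}c_k(Y_k(t)-b)\Big|^2\ll1+\sum_{k<n}|c_k|^2 .$$

*Proof.* Let $(\omega_i)_{i\in\mathbb Z}$ be the digits $\omega^p$ of the Parry chain. Consider the stationary sequence
$$Z_k:=\sum_{i\ge k}\omega_i(\beta^{k-1-i})^u-\sum_{i<k}\omega_i(\beta^{k-1-i})^s .$$
The chain is at $0$ at times $0$ and $n$ with probability $\gg1$. Conditionally on this event, $t:=\sum_{0\le i<n}\omega_i\beta^{n-1-i}$ has law $\pi_n$. Also $Y_k(t)=\chi(Z_k)+O(\vartheta^k+\vartheta^{n-k})$, and the covariances of the $\chi(Z_k)$ decay exponentially. So the inequality holds with $b=\mathbb E\chi(Z_0)$. It suffices to show that $Z_0$ is not uniformly distributed modulo $\mathbb Z[\beta]$.

We have $\sum_t\pi_n(t)^{1/p}=2^nA_n^{-1/p}\ll\beta^{n/p'}$. Hence the values $t$ with $\pi_n(t)\ge\beta^{-n}/n$ carry mass $1-o(1)$, and there are at most $n\beta^n$ of them. Each value of $t$ confines $Z_0$ to a set of volume $O(M^{-n})$, where $M>\beta$ is the Mahler measure of $P$. So sets whose volume tends to $0$ contain $Z_0$ with probability $\gg1$. ∎

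Let $\Lambda:=\{z\in V:\chi(\beta^kz)=1\text{ for }0\le k<d\}$. It is a lattice in $\mathbb Q(\beta)$ that contains $\mathbb Z[\beta]$ and satisfies $\beta\Lambda=\Lambda$.

### 3.2 Costs and weights

For $z\in V^{p-1}$, let $\{z\}$ be a shortest representative of $z$ modulo $\Lambda^{p-1}$, and put $\|z\|:=|\{z\}|$. The *cost* of $z$ on a set $I$ of indices is
$$Q_I(z):=\sum_{k\in I}\|\beta^kz\|,\qquad Q_n:=Q_{[0,n)} .$$
Choose $\varepsilon_0>0$ such that nonzero lattice vectors have norm larger than $4\beta\varepsilon_0$. Then $\{\beta z\}=\beta\{z\}$ whenever $\|z\|\le2\varepsilon_0$. Call $k$ a *defect* of $z$ if $\|\beta^kz\|>\varepsilon_0$. On an interval $[a,a')$ without defects we have $\|\beta^kz\|\ll\vartheta^{k-a}+\vartheta^{a'-k}$. So, for every interval $I$,
$$1+Q_I(z)\asymp1+\#\{\text{defects of $z$ in }I\}.\tag{3.1}$$

Fix $B\ge1+\max(B_0,\sup_z\|z\|)$. An *$n$-increment* of $z$ is a lattice vector $x=\beta^nz'-z''$ such that $z'\equiv z$ modulo $\Lambda^{p-1}$ and $|z'|,|z''|\le B$. Take $z_0=z'$, $z_n=z''$, and $z_k=\{\beta^kz\}$ for $0<k<n$. Then
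$$x=\sum_{k<n}e_k\beta^{n-1-k},\qquad e_k:=\beta z_k-z_{k+1}\in\Lambda^{p-1}.\tag{3.2}$$
Here $e_k=0$ unless $k\in\{0,n-1\}$ or $\|\beta^kz\|>2\varepsilon_0$. Also $|e_k|\le B':=2B(\beta+1)$. Both facts remain true if we only know that $|z'|,|z''|\le2B$.

For a finitely supported $g\colon\Lambda\to[0,\infty)$ and for $x\in\Lambda^{p-1}$, put $x_p:=0$ and define the *affinity*
$$\operatorname{Aff}(g;x):=\sum_t\prod_{i=1}^pg(t+x_i)^{1/p}.$$
By Hölder's inequality, it is concave in $g$, it is at most $\|g\|_1$, and
$$\operatorname{Aff}(g*g';x+y)\ge\operatorname{Aff}(g;x)\operatorname{Aff}(g';y).\tag{3.3}$$

Put $f_n:=\rho^{-n}R_n^p$ and $a_n(x):=\operatorname{Aff}(f_n;x)$. Then $\rho^na_n(x)$ counts the words of length $n$ that send $0$ to $x$. In particular, $a_n(0)\gg1$. Lemma 2.1(b) gives
$$f_n\star f_m\le f_{n+m}\le C\,f_n\star f_m,\qquad (g\star g')(t):=\sum_{\beta^mt_1+t_2=t}g(t_1)g'(t_2).\tag{3.4}$$
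Let $W_n(z)$ be the maximum of $a_n(x)$ over the $n$-increments $x$ of $z$. For $I=[a,a+n)$, put $W_I(z):=W_n(\beta^az)$.

Let $x$ be an $n$-increment of $z$ with $a_n(x)>0$, and cut $[0,n)$ into $m$ intervals $[n_{i-1},n_i)$. Then there are $(n_i-n_{i-1})$-increments $x^{(i)}$ of $\beta^{n_{i-1}}z$ such that
$$x=\sum_i\beta^{n-n_i}x^{(i)},\qquad a_n(x)\le C^{m-1}\prod_ia_{n_i-n_{i-1}}(x^{(i)}).\tag{3.5}$$
Indeed, a word counted by $a_n(x)$ gives a path from $z'$ to $z''$ with steps $w\mapsto\beta w-D$. By Lemma 2.1(a), the path stays within norm $B$. So it has $O(1)$ possible positions at each cut.

**Lemma 3.3.** *We have $W_n(z)\ll(1+Q_n(z))^{-1/p}$.*

*Proof.* We may assume that $Q_n(z)$ is large. Let $x$ be an $n$-increment of $z$, so that $(\beta^{k-n}x)^u=\beta^kz'+O(\vartheta^k+\vartheta^{n-k})$. By (3.1) and the definition of $\Lambda$, there is $i<p$ such that
$$q:=\sum_{k<n}|c_k|^2\gg Q_n(z),\qquad\text{where } c_k:=\overline{Y_k(x_i)}-1 .$$
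Call $t$ *good* if both $\sum_kc_k(Y_k(t)-b)$ and $\sum_k|c_k|^2(Y_k(t)-b)$ have modulus less than $|b|q/3$. By Lemma 3.2, the other values of $t$ have $\pi_n$-measure $O(1/q)$. Since
$$\sum_kc_k\big(Y_k(t+x_i)-Y_k(t)\big)=\sum_k|c_k|^2Y_k(t),$$
the points $t$ and $t+x_i$ are never both good. Hölder's inequality now gives $a_n(x)\ll q^{-1/p}$. ∎

### 3.3 Adding noise

For a finitely supported probability measure $\kappa$ on $\Lambda$, let $\kappa_n$ be the law of $\sum_{k<n}X_k\beta^{n-1-k}$, where the $X_k$ are independent with law $\kappa$. We show that a little noise raises the affinity by a factor exponential in the cost.

**Lemma 3.4.** *There are $\eta>0$ and a measure $\kappa$, positive at every $e\in\Lambda$ with $|e|\le B'$, such that*
$$2\rho^{-1/p}\|\kappa^{1/p}\|_1^2\le\beta^{1/p'}\tag{3.6}$$
*and such that every $n$-increment $x$ of $z$ satisfies $\operatorname{Aff}(f_n*\kappa_n;x)\gg a_n(x)\,e^{\eta Q_n(z)}$.*

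*Proof.* Let $K$ be a large constant. Cut $[0,n)$ into a remainder and $h\ge Q_n(z)/(K+B)-1$ intervals $J_1,\dots,J_h$, each of cost between $K$ and $K+B$. Let $J_i^*$ consist of the first element, the last element, and the defects of $J_i$. Then $|J_i^*|\le C_1K$ for a constant $C_1$.

Let $\upsilon$ be the uniform measure on the points of $\Lambda$ in a large ball. We choose the ball so that $\operatorname{Aff}(\upsilon;e)\ge2^{-1/(C_1K)}$ for all $e\in\Lambda^{p-1}$ with $|e|\le B'$. Let $\kappa:=(1-\varpi)\delta_{\{0\}}+\varpi\upsilon$, where $\delta_{\{0\}}$ is the unit mass at $0$. Since $\rho>2^p\beta^{1-p}$, inequality (3.6) holds for small $\varpi>0$.

Declare each index $k$ *active* independently with probability $\varpi$. Then $\kappa_n$ is the mean of the random measure $\tilde\kappa$ in which $X_k$ has law $\upsilon$ if $k$ is active, and $X_k=0$ otherwise. Let $\mathcal I$ be the set of $i$ such that all of $J_i^*$ is active.

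We may assume that $a_n(x)>0$. Apply (3.5), cutting only at the endpoints of the $J_i$ with $i\in\mathcal I$. Let $y$ be the part of $x$ that comes from these intervals, and let $\Pi$ be the product of the factors that come from the other intervals. By Lemma 3.3,
$$a_n(x)\le(CK^{-1/p})^{|\mathcal I|}\,\Pi .$$
Concatenating words gives $a_n(x-y)\ge C^{-|\mathcal I|}\Pi$. By (3.2) and (3.3), we have $\operatorname{Aff}(\tilde\kappa;y)\ge2^{-|\mathcal I|}$. These constants $C$ do not depend on $K$. So, for large $K$,
$$\operatorname{Aff}(f_n*\tilde\kappa;x)\ge a_n(x-y)\operatorname{Aff}(\tilde\kappa;y)\ge2^{|\mathcal I|}a_n(x).$$
By concavity, $\operatorname{Aff}(f_n*\kappa_n;x)\ge(1+\varpi^{C_1K})^ha_n(x)$. ∎

Put $\widetilde W_I(z):=W_I(z)e^{\eta Q_I(z)}$. Lemma 3.4 shows that $\widetilde W_I\ll1$.

Let $F\subset V^{p-1}$ be the subspace where the contracting and the dominant coordinates vanish. An *$n$-packet* is a finite subset $X$ of a translate of $F$ such that
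$$|z-z'|<1\le|\beta^n(z-z')|\qquad\text{for all distinct }z,z'\in X.$$
If these inequalities hold only up to constant factors, then $X$ is a union of boundedly many $n$-packets.

**Lemma 3.5.** *There is $C_2$ with the following property. Let $X$ be a $T$-packet. Let $I_1,\dots,I_m\subseteq[0,T)$ be disjoint intervals, with complement $J$. For each $\zeta\in X$, choose points $z_i=z_i(\zeta)\in V^{p-1}$. Then, uniformly as $T\to\infty$,*
$$\sum_{\zeta\in X}e^{-C_2Q_J(\zeta)}\prod_{i=1}^m\widetilde W_{I_i}(z_i)\,e^{-C_2-C_2Q_{I_i}(\zeta-z_i)}\le e^{o(T)} .$$

*Proof.* After a translation by a lattice vector, we have $|\zeta|\le B$ on $X$. Put $x(\zeta):=\beta^T\zeta-\{\beta^T\zeta\}$ and $g_T:=f_T*\kappa_T*\kappa_T$.

On each $I_i$, take an increment that attains $W_{I_i}(z_i)$. On each component of $J$, take the increment $0$ of the point $0$. Assemble these into a vector $x$ as in (3.5). By (3.3), (3.4), and Lemma 3.4,
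$$\operatorname{Aff}(f_T*\kappa_T;x)\ge C^{-m-1}\prod_i\widetilde W_{I_i}(z_i).$$
Now apply (3.2) to $\zeta-z_i$ on each $I_i$, and to $\zeta$ on each component of $J$. This expands $x(\zeta)-x$ with digits of norm at most $B'$. The number of nonzero digits is
$$O\Big(1+m+Q_J(\zeta)+\sum_iQ_{I_i}(\zeta-z_i)\Big).$$
Each nonzero digit $e$ has $\operatorname{Aff}(\kappa;e)\gg1$. So, by (3.3) and for a suitable $C_2$, the summand in the lemma is $O(\operatorname{Aff}(g_T;x(\zeta)))$.

The map $\zeta\mapsto x(\zeta)$ has bounded fibres. The dominant coordinates of its values lie in a ball of radius $B$. By Hölder's inequality, the sum in the lemma is therefore $O([g_T^{1/p}]_{p,1}^p)$. Here functions on $\Lambda\subset\mathbb R$ are regarded as measures on $\mathbb R$.

Fix $L$, and put $h:=g_L^{1/p}$. Then $\|h\|_p\le1$, and $\|h\|_1\le\beta^{L/p'}$ by (3.6). By (3.4) and Lemma 2.1(b),
$$g_{lL}^{1/p}\le C^lh^{\star l}\qquad\text{and}\qquad\|h^{\star l}\|_p\le C^l,$$
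with $C$ independent of $L$. Theorem 2.2 with $\alpha=\beta^L$ gives $[g_{lL}^{1/p}]_{p,1}\le C^le^{o(l)}$. Fewer than $L$ further digits change the bound by a factor $O_L(1)$. Since $L$ is arbitrary, $[g_T^{1/p}]_{p,1}\le e^{o(T)}$. ∎

### 3.4 Splitting times

The *splitting time* of two distinct points $z,z'$ of an $n$-packet is the largest $\tau$ such that $|\beta^\tau(z-z')|<1$. It lies in $[0,n)$. A *$G$-block* is an interval $[aG,(a+1)G)$ with $a\in\mathbb Z$.

**Lemma 3.6.** *For every $\varepsilon>0$ there are arbitrarily large $G$ for which the following holds, with constants depending on $\varepsilon$ and $G$. Let $X$ be an $n$-packet on which $Q_n\le k$.*

*(a) Every splitting time $\tau$ satisfies $n-\tau\ll e^{\varepsilon k}$.*

*(b) The set $X$ is a union of $O(e^{\varepsilon k})$ packets. For each of them, all splitting times lie in a union of at most $\varepsilon k+O(1)$ $G$-blocks.*

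*Proof.* Let $M=2^m$ be large, and let $G$ be a power of $2$ that is large in terms of $M$. Let $\delta_0$ be given by Lemma 2.6 for a set containing the digits in (3.2). For a dyadic interval $I$ of length $\ell\ge G$, let $I^+$ be the union of $I$ and the next dyadic interval of the same length. Call $I$ *busy* for $z$ if $I^+\subseteq[0,n)$ and more than $\delta_0M/3$ of the dyadic subintervals of $I^+$ of length $\ell/M$ contain a defect of $z$.

Suppose that $I^+\subseteq[0,n)$ and that $I$ contains the splitting time $\tau$ of $z$ and $z'$. We claim that $I$ is busy for $z$ or for $z'$. Put $w:=\beta^\tau(z-z')\in F$, so that $1/\beta\le|w|<1$. By (3.2),
$$w-\beta^{-\ell}\{\beta^\ell w\}=\sum_{i<\ell}e_i\beta^{-i-1},$$
where $e_i=0$ unless $i\in\{0,\ell-1\}$ or $\tau+i$ is a defect of $z$ or $z'$. The dominant coordinates of this sum are $O(\beta^{-\ell})$. If the claim failed, Lemma 2.6 would give $|w|\ll\vartheta^{\ell/2}$, a contradiction.

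Next we count busy intervals. Let $O_j$ be the number of dyadic intervals of length $2^j$ that contain a defect of $z$ lying in $[0,n)$. If $I$ is busy, then one half of $I^+$ has more than $\delta_0M/6$ occupied subintervals. So at most $2(O_{j-m}-O_j)/(\delta_0M/6-1)$ intervals of length $2^j$ are busy. Summing over $j$ and using $O_0\ll k$, we find that $z$ has at most $\varepsilon_1k$ busy intervals, where $\varepsilon_1\ll m/M$ is as small as we please.

By the claim, for each dyadic length $\ell$ between $G$ and $(n-\tau)/2$ there is an interval of length $\ell$ that is busy for $z$ or $z'$. Thus $n-\tau\ll2^{2\varepsilon_1k}$, which proves (a).

Cover all splitting times by two dyadic intervals of a common length, at least $G$ and $O(2^{2\varepsilon_1k})$. Consider their dyadic subintervals $I$ that meet $[0,n)$ and have length at least $G$. Given $z$, mark $I$ if it is busy for $z$ or if $I^+\not\subseteq[0,n)$. At most two intervals of each length are marked for the second reason.

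The marked intervals all of whose ancestors are marked form a binary forest with $O(\varepsilon_1k)+O(1)$ nodes. There are $O(e^{C\varepsilon_1k})$ such forests. By the claim, two points with the same forest have their splitting time in a node of length $G$. This proves (b). ∎

Applying (a) to the packet $\{0,w\}$, after multiplying $w$ by a bounded power of $\beta$, we get
$$Q_n(w)/\log n\to\infty\qquad\text{uniformly for }w\in F\text{ with }|w|\asymp1.\tag{3.7}$$

Suppose that the splitting times of a packet $X$ lie in a family $\mathcal U$ of $G$-blocks. Call $X$ *regular* if, for every multiple $a\ge0$ of $G$, the relation $|\beta^a(z-z')|<1$ is an equivalence relation on $X$. Its classes are the *$a$-classes*.

Every such $X$ is a union of $C^{|\mathcal U|}$ regular packets. Indeed, only the left endpoints $a$ of the blocks in $\mathcal U$ matter. Tile the translate of $F$ that contains $\beta^aX$ by cubes of diameter less than $1$. Colour the cubes with $O(1)$ colours, so that distinct cubes of one colour are at distance at least $1$. Then sort the points $z$ by the colours of the $\beta^az$.

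A regular packet has two properties that we need.

**(R1)** An $a$-class contains at most $C^G$ of the $(a+G)$-classes. Hence $|X|\le C^{G|\mathcal U|}$. Moreover, given a nonnegative weight on $X$ and a block, some subset with no splitting time in that block carries a fraction at least $C^{-G}$ of the weight. To find it, keep the heaviest subclass of each $a$-class.

**(R2)** Let $0=n_0<\dots<n_m=n$ be multiples of $G$, and let $w_1,\dots,w_m\ge0$ be functions on $X$. Then
$$\sum_{z\in X}\prod_iw_i(z)\le\prod_i\max_Y\sum_{z\in Y}w_i(z),$$
where in the $i$th factor $Y$ runs over the subsets of $X$ with all splitting times in $[n_{i-1},n_i)$. This follows by downward induction on $i$, choosing in each $n_i$-class a point that maximizes $w_i$.

### 3.5 Superposition

**Proposition 3.7.** *Uniformly in $n$ and in the $n$-packet $X$, we have $\sum_{z\in X}W_n(z)e^{\eta Q_n(z)/2}\ll1$.*

*Proof.* Let $Z(k)$ be the supremum of $\sum_{z\in X}\widetilde W_{[0,n)}(z)$ over all $n$ and all $n$-packets on which $Q_n\le k$. By Lemma 3.6 and (R1), we have $Z(k)\le e^{O(k+1)}$. It suffices to show that $\Gamma:=\limsup_kk^{-1}\log Z(k)\le0$. Suppose that $\Gamma>0$.

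*Step 1: a packet whose cost lies in few blocks.* Let $\varepsilon>0$ be small in terms of $\Gamma$ and $C_2$. Choose $C_\varepsilon$ such that $Z(k)\le C_\varepsilon e^{(\Gamma+\varepsilon)k}$ for all $k\ge0$. Apply Lemma 3.6 with a parameter that is very small in terms of $\varepsilon$ and $C_\varepsilon$, and fix the resulting large $G$.

For arbitrarily large $k$ there is an $n$-packet with $Q_n\le k$ and total weight at least $e^{(\Gamma-\varepsilon)k}$. At the price of a factor $O_G(1)$, we may round $n$ down to a multiple of $G$. Pass to a regular subpacket $X$ whose splitting times lie in a family $\mathcal U$ of blocks, and on which $k_I:=\lceil Q_I(z)\rceil$ is constant for each $I\in\mathcal U$.

By our choice of the parameter, $|\mathcal U|\le\varepsilon k$. Also $C^{|\mathcal U|}$, $C_\varepsilon^{|\mathcal U|}$, and the number $\binom{k+2|\mathcal U|}{|\mathcal U|}$ of possible vectors $(k_I)$ are at most $e^{\varepsilon k}$. Using (3.5), the bound $\widetilde W\ll1$, and (R2), we may thus arrange that
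$$e^{(\Gamma-O(\varepsilon))k}\le\sum_{z\in X}\prod_{I\in\mathcal U}\widetilde W_I(z)\le\prod_{I\in\mathcal U}Z(k_I)\le e^{\varepsilon k}\,e^{(\Gamma+\varepsilon)\sum_Ik_I}.$$
Hence $\sum_Ik_I\ge k-O(\varepsilon k)$. So every $z\in X$ has cost $O(\varepsilon k)$ outside $\mathcal U$. For a $G$-block $I\subseteq[0,n)$, put
$$w_I(z):=\begin{cases}e^{-C_2}\,\widetilde W_I(z)&\text{if }I\in\mathcal U,\\ e^{-C_2Q_I(z)}&\text{otherwise.}\end{cases}$$
Since $\varepsilon$ is small, we obtain
$$\sum_{z\in X}\prod_Iw_I(z)\ge e^{\Gamma k/2}.\tag{3.8}$$

*Step 2: random windows.* Let $T$ be a multiple of $G$, and let $k$ be large in terms of $T$. A *window* is an interval $[a,a+T)\subseteq[0,n)$ with $G\mid a$. Let $w^a$ be the product of the $w_I$ over its blocks. Among the subsets of $X$ with all splitting times in this window, choose $Y_a$ that maximizes $Z_a:=\sum_{z\in Y_a}w^a(z)$.

There are $T/G$ ways to cut $[0,n)$ into consecutive windows and two end pieces of length less than $T$. Apply (R2) to (3.8) for each of them. By (R1), the end pieces contribute a factor at most $C^T$. Therefore
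$$\sum_a\log Z_a\ge\frac TG\cdot\frac{\Gamma k}{3}.$$

Let $\mathcal S$ contain each $a$ independently with probability $\xi/k$, where $\xi>0$ is small. Consider the pairs $(a,I)$ with $a\in\mathcal S$, $I\in\mathcal U$, and $I\subseteq[a,a+T)$. Such a pair *collides* if there is a pair $(a',I')$ with $a'\ne a$ such that the blocks $I-a$ and $I'-a'$ are equal or adjacent.

Let $\mathcal N$ be the number of colliding pairs. Its expectation is at most $3(T/G)|\mathcal U|^2(\xi/k)^2\le3\xi^2T/G$. So, given any constant $C_3$, there is $\xi>0$, independent of $T$ and $k$, such that some $\mathcal S$ satisfies
$$\sum_{a\in\mathcal S}\log Z_a-C_3G\,\mathcal N\ge\frac{\xi\,\Gamma\,T}{4G}.\tag{3.9}$$

*Step 3: adding the windows.* By (R1), we can shrink each $Y_a$ so that it has no splitting time in a block $I$ for which $(a,I)$ collides. In total this loses a factor at most $C^{G\mathcal N}$. Consider the points
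$$\zeta=\sum_{a\in\mathcal S}\beta^az_a,\qquad z_a\in Y_a,$$
which lie in one translate of $F$.

Take two different tuples $(z_a)$ and $(z'_a)$. For each $a$ with $z_a\ne z_a'$, subtract $a$ from their splitting time. The resulting times lie in $[0,T)$ and are more than $G$ apart. If $\tau$ is the least of them, then
$$|\zeta-\zeta'|\le\sum_{i\ge0}\vartheta^{iG}\le2,\qquad|\beta^T(\zeta-\zeta')|\ge|\beta^\tau(\zeta-\zeta')|\ge\frac1\beta-\sum_{i\ge1}\vartheta^{iG}\ge\frac1{2\beta}.$$
So the points $\zeta$ are distinct, and they form a union of $O(1)$ $T$-packets.

Apply Lemma 3.5 with the intervals $I-a$ and the points $\beta^az_a$, where $(a,I)$ runs over the pairs that do not collide. The cost is subadditive. Hence the cost of $\zeta-\beta^az_a$ on $I-a$ is at most the sum of the costs of the other summands on that block. None of them has a block of $\mathcal U$ there, so these costs are paid for by their weights $w^{a'}$.

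The same applies on the remaining blocks, except on those occupied by a colliding pair. On such a block the cost of $\zeta$ is $O(G)$, and the weight of each colliding pair is $O(1)$. Thus the summand of Lemma 3.5 is at least $C^{-G\mathcal N}\prod_aw^a(z_a)$.

Summing over $\zeta$ shows that, for a suitable constant $C_3$, the left side of (3.9) is at most $o(T)$. This is a contradiction for large $T$. ∎

### 3.6 Proof of Proposition 3.1

First we claim that, uniformly in $L$ and in $y\in\mathbb R^{p-1}$,
$$\sum_xa_L(x)\exp\!\Big(\frac\eta2\,Q_L\big((\beta^{-L}x)^u\big)\Big)\ll1,\tag{3.10}$$
where $x$ runs over the lattice vectors whose dominant coordinates are within $1$ of $y$. Indeed, suppose that $a_L(x)>0$. Let $z$ be $(\beta^{-L}x)^u$ with its dominant coordinates replaced by $\beta^{-L}y$. This changes the cost by $O(1)$, and $x$ is an $L$-increment of $z$. Counted with multiplicity, these points $z$ form $O(1)$ $L$-packets. So Proposition 3.7 applies.

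Given a solution, let $j$ be the least index such that $|s_j|\le B_1:=\beta(B_0+2)+1$. Since $a_{n-j}\le1$, there are $O(\rho^{n-j})$ choices for the letters of index at least $j$. We show that there are then $O(\rho^jj^{-2})$ choices for the other letters, when $j$ is large. Summing over $j$ will complete the proof.

Put $j_0:=j$ and $j_{i+1}:=\lceil(1-\delta)j_i\rceil$, and stop when $j_i<2/\delta$. This gives $O(\log j)$ segments $[j_{i+1},j_i)$. Every solution satisfies $\sum_{k\ge j_{i+1}}D_ku_k\ll\beta^{j_{i+1}}$. So, by (2.1), the letters of index at least $j_i$ confine the dominant coordinates of
$$x^{(i)}:=\sum_{j_{i+1}\le k<j_i}D_k\beta^{k-j_{i+1}}$$
to a ball of radius $O(1)$. By (3.10), the segment can be filled in at most $C\rho^{j_i-j_{i+1}}$ ways. The product of these constants is $j^{O(1)}$.

It remains to gain an arbitrarily large power of $j$ on the first segment. Put $L:=j-j_1$, so that $s_{j_1}=\beta^Ls_j+x^{(0)}$. We have $\operatorname{Tr}(c\beta^{j_1}s_{j_1})\ll\beta^{j_1}$, and the nondominant coordinates of $\beta^{j_1}s_{j_1}$ are $O(\beta^{(1-\delta)j})$. So the dominant coordinates of $s_{j_1}$ are $O(1)$. Consequently, those of $s_j$ have modulus at most $B_0+o(1)$.

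The contracting coordinates of $s_j$ have modulus at most $B_0$. On the other hand, $|s_{j-1}|>B_1$ gives $|s_j|>B_0+2$. Hence the component of $s_j$ in $F$ has norm larger than $B_0+2$.

Let $w$ be the component in $F$ of $\beta^{-L}s_{j_1}=s_j+\beta^{-L}x^{(0)}$. Then $2\le|w|\le B_1+B_0$. Modulo $\Lambda^{p-1}$, the point $(\beta^{-L}x^{(0)})^u$ equals $w+s_j^s$ plus a dominant part of size $O(\beta^{-L})$. So its cost on $[0,L)$ is $Q_L(w)+O(1)$. By (3.7) and (3.10), the first segment can be filled in only $O_A(\rho^Lj^{-A})$ ways, for every $A$. ∎

## 4 Proof of Theorem 1.1 when $\rho_p<2^p\beta^{1-p}$

In this case $\beta<2$ and $\beta$ is not a Pisot number. We use the circle method.

### 4.1 Major arcs

**Lemma 4.1.** *Suppose that $\beta$ is not a Pisot number, and let $A>0$. If $j\le n/2$ is large in terms of $A$, and $\sum_{k<n}\|\theta u_k\|^2\le A\log j$, then*
$$\|\theta u_k\|\ll\vartheta^{k-j}+\vartheta^{n-j-k}\qquad(j\le k\le n-j).$$

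*Proof.* We may assume that $|\theta|\le1/2$. Write $\theta u_k=m_k+y_k$ with $m_k\in\mathbb Z$ and $|y_k|\le1/2$. Put $P^*(z):=z^dP(1/z)$ and $P_0(z):=P^*(z)\sum_ku_kz^k$. Then $P_0$ is a nonzero integer polynomial of degree less than $d$. The series
$$E(z)=\sum_ke_kz^k:=P^*(z)\sum_km_kz^k=\theta P_0(z)-P^*(z)\sum_ky_kz^k$$
has bounded integer coefficients. Only $O(A\log j)$ of those with $k<n$ are nonzero. Moreover,
$$\theta=E(1/\gamma)/P_0(1/\gamma)\qquad\text{for every root $\gamma$ of $P$ with }|\gamma|>1.\tag{4.1}$$

*Step 1: an exact truncation.* Let $M$ be large in terms of $A$. Some interval $[t,Mt)\subseteq[\sqrt j,j]$ contains only $m\ll A\log M$ indices with $e_k\neq0$. For each $\gamma\ne\beta$ in (4.1), we have
$$\sum_{k<Mt}e_k\Big(\frac{\gamma^{-k}}{P_0(1/\gamma)}-\frac{\beta^{-k}}{P_0(1/\beta)}\Big)\ll|\gamma|^{-Mt}.$$
The left side is a sum of at most $2m+2$ terms of length $t$. Two of them have position $0$ and collect the indices $k<t$. The others come from single indices $k\ge t$. Divide these terms into minimal vanishing subsums and a remainder with no vanishing subsum. Put $\Delta:=(m+1)t$.

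By Lemma 2.5, the terms of the remainder have position $\gg Mt$. The same lemma shows that the logarithms of the moduli of two terms in a minimal vanishing subsum differ by $O(\Delta)$. This remains true after applying any automorphism of the splitting field.

It follows that the positions $k,k'$ of two such terms differ by $O(\Delta)$. This is clear if they involve the same root. If they involve $\gamma$ and $\beta$ respectively, then $k'\log\beta=k\log|\gamma|+O(\Delta)$. An automorphism sending $\gamma$ to $\beta$ gives $k\le k'+O(\Delta)$. As $|\gamma|<\beta$, we conclude that $k,k'\ll\Delta$.

Now $(m+1)\Delta/(Mt)\ll_A(\log M)^2/M$ is small. So there is $t'\in[t,Mt)$, the same for all $\gamma$, that lies below the positions in the remainder and separates no minimal vanishing subsum. Put $E_0(z):=\sum_{k<t'}e_kz^k$. Then $\theta_0:=E_0(1/\gamma)/P_0(1/\gamma)$ is the same for all roots with $|\gamma|>1$, including $\beta$.

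Therefore $(\theta_0P_0-E_0)/P^*$ has no pole in $|z|\le1/\vartheta$. Its Taylor coefficients are congruent to $\theta_0u_k$ modulo $1$. Cauchy's estimate and (4.1) give
$$\|\theta_0u_k\|\ll\vartheta^{k-t'},\qquad\theta_1:=\theta-\theta_0\ll\beta^{-t'}.$$

*Step 2: the difference.* It suffices to show that $|\theta_1|\le\beta^{j-n}$. Suppose not, and let $a$ be the least index with $|\theta_1u_a|\ge1/2$. Then $|\theta_1|\asymp\beta^{-a}$ and $t'-O(1)\le a\le n-j+O(1)$.

Let $\sum_ke_k'z^k$ be the series $E$ attached to $\theta_1$. It is divisible by $z^a$. Since $\|\theta_1u_k\|\le\|\theta u_k\|+\|\theta_0u_k\|$, only $O(A\log j)$ of its coefficients with $k<n$ are nonzero. Choose $[t_1,Mt_1)\subseteq[j^{1/4},j^{1/3}]$ containing only $O(A\log M)$ indices $k$ with $e'_{a+k}\neq0$. Put $T:=Mt_1$ and $x:=\sum_{k<T}e'_{a+k}\beta^{-k}$.

Let $\gamma\ne\beta$ be a root with $|\gamma|>1$. By (4.1), the conjugate of $x$ at $\gamma$ is
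$$\gamma^a\theta_1P_0(1/\gamma)+O(|\gamma|^{-T})\ll\beta^{-\delta a}+|\gamma|^{-T}\ll|\gamma|^{-T}.$$
By Lemma 2.6, the real number $x$ is $O(\vartheta^{T/2})$. But (4.1) at $\beta$ shows that it has modulus $\asymp1$. This is a contradiction. ∎

### 4.2 Smoothing

Fix a small $\varepsilon_2>0$. If $|\theta u_k|\le2\varepsilon_2$, then $|\theta u_{k+1}|<1/2$. By induction,
$$|\theta u_j|\le2\varepsilon_2\ \text{ and }\ \|\theta u_k\|\le2\varepsilon_2\text{ for }j\le k<l\quad\Longrightarrow\quad|\theta|\ll\beta^{-l}.\tag{4.2}$$
The function $\psi(y):=\max(0,1-\|y\|/\varepsilon_2)$ has nonnegative Fourier coefficients. So, for $j\ge1$, there is a probability measure $K_j$ on $\mathbb Z$ such that
$$\widehat K_j(\theta)=\prod_{j\le k<n-j}\psi(\theta u_k).$$
For $j\ge n/2$ it is the unit mass at $0$.

Let $\mu_I^{(v)}$ be the law of $\sum_{k\in I}\omega_ku_k$, where the digits are independent with $\mathbb P(\omega_k=1)=v$. Write $\mu^{(v)}:=\mu^{(v)}_{[0,n)}$ and $\mu:=\mu^{(1/2)}=2^{-n}r_n$.

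**Lemma 4.2.** *If $\nu_{\beta,v}$ has a density in $L^q$, where $1<q<\infty$, then $\|\mu^{(v)}*K_j\|_q\ll j^C\beta^{-n/q'}$. The constants may depend on $q$ and $v$.*

*Proof.* We drop the superscript $v$. If $(1-\delta)l\le a\le l$, then (2.1) gives
$$[\mu_{[a,l)}]_{q,\beta^a}\ll[\nu_{\beta,v}]_{q,\beta^{a-l}}\ll\beta^{(a-l)/q'}.$$
Cutting into such segments and using (2.2), we obtain for all $0\le a\le l$
$$[\mu_{[a,l)}]_{q,\beta^a}\ll\Big(\frac{l+1}{a+1}\Big)^C\beta^{(a-l)/q'}.\tag{4.3}$$
By Young's inequality, this proves the lemma for $j\ge n/4$.

For $j<n/4$, put $\mu':=\mu_{[n-j,n)}$. Dropping the middle digits and using (2.2) and (4.3), we get
$$\|\mu*K_j\|_q\ll j^C\beta^{-j/q'}[\mu'*K_j]_{q,\beta^j}.$$
Let $\Theta\ge0$ be a Schwartz function with $\Theta\ge1$ on $[-1,1]$, whose Fourier transform is supported close to $0$. Write $\Theta_h(x):=\Theta(x/h)/h$.

By (4.2), the Fourier transform of $K_j*\Theta_{\beta^j}$ is supported in $|\theta|\ll\beta^{j-n}$. So this function is unchanged by convolution with $\Theta'_{\beta^{n-j}}$, for a suitable fixed Schwartz function $\Theta'$. Hence
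$$\beta^{-j/q'}[\mu'*K_j]_{q,\beta^j}\ll\|\mu'*K_j*\Theta_{\beta^j}\|_{L^q}\ll\|\mu'*\Theta'_{\beta^{n-j}}\|_{L^q}\ll\beta^{(j-n)/q'}[\mu']_{q,\beta^{n-j}}.$$
By (4.3), the last expression is $O(\beta^{-n/q'})$. ∎

Let $v\ne1/2$, and put $\varepsilon:=1-4v(1-v)\in(0,1)$. Bernoulli's inequality gives
$$|\cos\pi y|^{2-2\varepsilon}\le1-(1-\varepsilon)\sin^2\pi y=|1-v+ve(y)|^2,$$
so that $|\widehat\mu|^{1-\varepsilon}\le|\widehat{\mu^{(v)}}|$. Also $|\widehat\mu(\theta)|\le\exp(-\sum_{k<n}\|\theta u_k\|^2)$.

Apply Lemma 4.1 with $\lfloor j/2\rfloor$ in place of $j$. If its hypothesis holds, then $1-\widehat K_j(\theta)\ll\vartheta^{j/2}$. If it fails, then $|\widehat\mu(\theta)|\ll j^{-A}$. Finally, $0\le\widehat K_{2j}-\widehat K_j\le\widehat K_{2j}(1-\widehat K_j)$. We conclude that, for every $A$,
$$|\widehat\mu|\,(\widehat K_{2j}-\widehat K_j)\ll_{A,v}j^{-A}\,|\widehat{\mu^{(v)}}|\,\widehat K_{2j}.\tag{4.4}$$

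The hypothesis $\rho_p<2^p\beta^{1-p}$ says that $h_p(1/2)>\log\beta$. By Theorem 2.3, the measure $\nu_{\beta,1/2}$ has a density $\phi\in L^q$ for some $q>p$. Likewise, $\nu_{\beta,v}$ has a density in $L^p$, and hence in $L^2$, for some $v\neq1/2$.

Lemma 4.2, (4.4), and Parseval's identity now give
$$\|\mu*(K_{2j}-K_j)\|_2\ll_Aj^{-A}\beta^{-n/2},\qquad\|\mu*(K_{2j}-K_j)\|_q\ll j^C\beta^{-n/q'}.$$
We interpolate and sum over $j,2j,4j,\dots$. This yields, uniformly in $n$ and $j$,
$$\|\mu-\mu*K_j\|_p\ll j^{-1}\beta^{-n/p'}.\tag{4.5}$$

### 4.3 The main term

Fix $j$, and put $L_n:=c\beta^n$. The set
$$\mathcal H_j:=\{\theta\in\mathbb R/\mathbb Z:\|\theta u_k\|\le\varepsilon_2\text{ for all }k\ge j\}$$
is finite, by (4.2). For $\theta_0\in\mathcal H_j$ and $k\ge j$, the signed distances from $\theta_0u_k$ to the nearest integer are bounded and satisfy the recurrence. So they decay exponentially. By compactness and (4.2), for large $n$ the support of $\widehat K_j$ lies within $O_j(1/L_n)$ of $\mathcal H_j$.

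Treating the indices $k<n/2$ and $k\ge n/2$ separately, we find that
$$(\widehat\mu\,\widehat K_j)(\theta_0+w/L_n)\to b_j(\theta_0)\,\widehat\phi(w)\prod_{i>j}\psi(w\beta^{-i})$$
uniformly for bounded $w$, where
$$b_j(\theta_0):=\prod_{k\ge0}\frac{1+e(\theta_0u_k)}2\prod_{k\ge j}\psi(\theta_0u_k).$$
The product over $i>j$ has compact support. It is the Fourier transform of a probability measure, which tends weakly to the unit mass at $0$ as $j\to\infty$. Let $\phi_j$ be the convolution of $\phi$ with this measure. Then $\phi_j$ is continuous, and $\phi_j\to\phi$ in $L^p$.

Put $\mathfrak S_j(m):=\sum_{\theta_0\in\mathcal H_j}b_j(\theta_0)e(-\theta_0m)$. By the Hausdorff–Young inequality, as $n\to\infty$,
$$\big\|L_n\,(\mu*K_j)(m)-\mathfrak S_j(m)\,\phi_j(m/L_n)\big\|_{\ell^p(m\in\mathbb Z)}=o(L_n^{1/p}).\tag{4.6}$$
The same argument applies with $p=\infty$.

The function $|\mathfrak S_j|^p$ is almost periodic. Its mean value $\mathfrak m_j$ is at least $1$, because $\mathfrak S_j$ has mean $b_j(0)=1$. By (4.5) and (4.6), all limit points of
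$$\Big(L_n^{p-1}\sum_{m<yL_n}\mu(m)^p\Big)^{1/p}$$
are within $O(1/j)$ of $\mathfrak m_j^{1/p}\|\phi_j\|_{L^p[0,y]}$.

Now let $j\to\infty$. We have $\|\phi_j\|_{L^p[0,y]}\to\|\phi\|_{L^p[0,y]}$, which is positive. Hence $\mathfrak m_j$ has a limit $\mathfrak m\ge1$, and (2.3) holds with
$$H(y)=c^{1-p}\,\mathfrak m\int_0^y\phi(x)^p\,dx .$$
This completes the proof of Theorem 1.1. ∎

## 5 Proof of Theorem 1.2

Different sums of distinct powers of $\beta^2$ are unequal. A Pisot number below $2$ cannot have this property, by Section 2.2. So $\beta^2$ is not a Pisot number, and neither is $\beta$.

For $\alpha=\beta^2$ we have $h_2(v)=-\log(v^2+(1-v)^2)$. This exceeds $\log\beta^2$ for $v$ close to $1/2$. By Theorem 2.3, the measure $\nu_{\beta^2,v}$ has a density in $L^2$ for such $v$. Fix one of them with $v\ne1/2$.

The sequences $(u_{2k})$ and $(u_{2k+1})$ satisfy the asymptotic estimate in (2.1) with $\beta^2$ in place of $\beta$. So Lemma 4.2 applies to both with $q=2$, provided that $\varepsilon_2$ is small enough. Split the product $\widehat{\mu^{(v)}}\widehat K_j$ according to the parity of $k$, and note that omitting factors $\psi$ only increases its modulus. The Cauchy–Schwarz inequality gives
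$$\int_0^1|\widehat{\mu^{(v)}}|\,\widehat K_j\,d\theta\ll j^C\beta^{-n}.$$
Together with (4.4), this yields $\|\mu-\mu*K_j\|_\infty\ll j^{-1}\beta^{-n}$.

The measure $\nu_{\beta,1/2}$ is the convolution of $\nu_{\beta^2,1/2}$ and a dilate of it. Both factors have densities in $L^2$. By Mauldin and Simon [9], each factor is equivalent to Lebesgue measure on its support, which is an interval. Hence $\phi$ is continuous, and it is positive on $(0,1/(\beta-1))$. In particular, $\phi_j\to\phi$ uniformly.

By hypothesis $\mathcal H_j=\{0\}$, so $\mathfrak S_j=1$. From (4.6) with $p=\infty$ we get, uniformly in $m$,
$$r_n(m)=\frac{2^n}{c\beta^n}\Big(\phi\Big(\frac m{c\beta^n}\Big)+o(1)\Big).$$
Given $m$, choose $n$ such that $m/(c\beta^n)\in[y_1/\beta,y_1)$, where $y_1>0$ is a small constant. Then $r_n(m)=r_U(m)$.

Self-similarity gives $\phi(y)=(\beta/2)\phi(\beta y)$ for $0<y<1/\beta$. So there is a continuous, positive, $1$-periodic function $\Psi$ such that
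$$\phi(y)/c=\Psi(\log_\beta(cy))\,(cy)^{\log_\beta2-1}\qquad(0<y<y_1).$$
Substituting $y=m/(c\beta^n)$ proves the theorem. ∎

**Remark 5.1.** Suppose that $\beta<\sqrt2$ and $|P(0)|\ge2$. Then $\beta^2$ is an algebraic integer and not a unit. So it is not a root of a nonzero polynomial with coefficients in $\{-1,0,1\}$, and $\beta$ is not a Pisot number.

If $\|\theta u_k\|\to0$, then the series $E$ in (4.1) is a polynomial. Hence $\theta\in\mathbb Q(\beta)$, and $\theta$ has the same image under two different embeddings. When $d$ is prime, this forces $\theta$ to be rational, and its denominator then divides all large terms of $U$.
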